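\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\NK}{\mathit{NK}}
\DeclareMathOperator{\mcg}{Mod}
\DeclareMathOperator{\pmcg}{PMod}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Algebraic $K$-theory of mapping class groups]{Commensurators of cyclic subgroups and the algebraic $K$-theory of mapping class groups}
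\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mcg(S_g)$ be the mapping class group of a closed orientable surface of genus $g\ge 2$. We prove that its Whitehead group and its reduced projective class group are never finitely generated. Each of them has infinite $p$-primary torsion exactly when $\mcg(S_g)$ has a subgroup of order $p^2$ with infinite centralizer. We also find the growth of the $K$-groups in every degree: for fixed $n\ge -1$, the rank of $K_n(\Z[\mcg(S_g)])$ is $4^{\sqrt{2g}+O(g^{1/3})}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Given a group $G$, the groups $K_n(\Z G)$ carry the basic obstructions of high-dimensional topology. Wall's finiteness obstruction lies in the \emph{reduced projective class group} $\widetilde K_0(\Z G)$, and $h$-cobordisms are classified by the \emph{Whitehead group} $\Wh(G)=K_1(\Z G)/\{\pm \gamma\mid\gamma\in G\}$. Let $\calF_0$ and $\calF_1$ be the families of finite and of virtually cyclic subgroups of $G$. The Farrell--Jones conjecture expresses $K_n(\Z G)$ as an equivariant homology group of the classifying space $E_{\calF_1}G$. By Lück--Weiermann \cite{LW12}, this space is built from $E_{\calF_0}G$ and the \emph{commensurators} $N_G[C]$ of the infinite cyclic subgroups $C$ of $G$.

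For mapping class groups, these commensurators and the dimension of $E_{\calF_1}G$ were studied by Juan-Pineda--Trujillo-Negrete \cite{JPT16} and Nucinkis--Petrosyan \cite{NP18}. Jiménez Rolland--León Álvarez--Sánchez Saldaña \cite{JLS} extended their results to abelian subgroups of any rank. The conjecture itself was proved for these groups by Bartels--Bestvina \cite{BB19}. The $K$-groups that motivate this work have been computed in some cases of low complexity: in genus one \cite{BJL04}, for the $4$-string braid group of the sphere \cite{GJM18}, and for some braid and mapping class groups of the projective plane \cite{GJ25}.

In this paper we treat the closed orientable surface $S_g$ of arbitrary genus $g\ge2$. Our first theorem determines where the lower $K$-groups fail to be finitely generated.

\begin{theorem}\label{thm:primes}
Let $g\ge 2$ and let $p$ be a prime. The following are equivalent.
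\begin{enumerate}[(a)]
\item The $p$-primary torsion subgroup of $\widetilde K_0(\Z[\mcg(S_g)])$ is infinite.
\item The $p$-primary torsion subgroup of $\Wh(\mcg(S_g))$ is infinite.
\item $\mcg(S_g)$ has a subgroup of order $p^2$ with infinite centralizer.
\end{enumerate}
These conditions always hold for $p=2$. In particular, neither of the two groups is finitely generated.
\end{theorem}

\begin{remark}
Condition (c) can be decided from the Riemann--Hurwitz formula. It holds for all $p\le g^{1/3}$ and fails for all $p>\sqrt g+1$; see Lemma~\ref{lem:primes}.
\end{remark}

The infinite torsion comes from pseudo-Anosov mapping classes with prescribed commensurator, which we obtain in Proposition~\ref{prop:commensurator} from results of Antolín--Minasyan--Sisto and Singerman. We also need to know when the Nil groups of a finite group have $p$-torsion. Their relation with square-free order goes back to Martin \cite{Mar75} and Harmon \cite{Har87}; see also \cite{JR09,Wei09} and the recent work \cite{CMPT}. We need $p$-local, twisted and equivariant versions of these facts, and we prove them by the classical methods of induction and Milnor squares.

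Our second theorem concerns the ranks. The groups $K_n(\Z[\mcg(S_g)])$ vanish for $n\le-2$, by \cite{BB19} and \cite{FJ95}. In all remaining degrees they grow at the same rate.

\begin{theorem}\label{thm:rank}
Fix $n\ge -1$. As $g\to\infty$,
\[
\rk K_n(\Z[\mcg(S_g)])=4^{\sqrt{2g}+O(g^{1/3})},
\]
where the implied constant depends only on $n$. The same estimate holds for the ranks of $\widetilde K_0(\Z[\mcg(S_g)])$ and $\Wh(\mcg(S_g))$.
\end{theorem}

Thus the $K$-theory of closed surfaces has no stability in any degree $n\ge-1$, even rationally. In contrast, the mapping class group of a surface with one boundary component is torsion-free, and by \cite{BB19} and Harer stability the rank of its $K_n$ is independent of $g$ for large $g$.

Lück's Chern character \cite{Lue02} reduces Theorem~\ref{thm:rank} to the homology of the centralizers of periodic mapping classes. Such a centralizer is, up to a finite kernel, a subgroup of the mapping class group of the quotient surface. Its index there can be exponential in $g$, so counting cells in a finite cover gives no useful bound. The main technical step is Proposition~\ref{prop:betti}, which shows that its Betti numbers in any fixed degree are at most $\exp(O(\log^2 g))$. The proof uses Putman's complexes of subsurfaces \cite{Put23}.

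These results fall short of a complete computation: we do not determine the exact ranks or the isomorphism type of the torsion. We also do not improve the dimension bounds of \cite{JLS}.

\subsection*{Outline of the paper.} Section~\ref{sec:mcg} recalls what we need about finite subgroups of $\mcg(S_g)$. Section~\ref{sec:assembly} collects consequences of the Farrell--Jones conjecture and of the Lück--Weiermann push-out. Section~\ref{sec:nil} deals with commensurators and Nil groups, and proves Theorem~\ref{thm:primes}. In Section~\ref{sec:betti} we bound the Betti numbers of centralizers, and in Section~\ref{sec:rank} we prove Theorem~\ref{thm:rank}.

\section{Preliminaries on mapping class groups}\label{sec:mcg}

From now on $g\ge2$ and $G=\mcg(S_g)$. We write $Z_G(H)$ and $N_G(H)$ for the centralizer and normalizer of a subgroup $H$, and $C_m$ for a cyclic group of order $m$. The surface of genus $h$ with $r$ punctures is $\Sigma_{h,r}$, and $\pmcg(\Sigma_{h,r})$ is its pure mapping class group. A general reference is \cite{FM12}.

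\subsection{Finite subgroups and their centralizers}
Every finite subgroup $F$ of $G$ is realized by isometries of a hyperbolic metric \cite{Ker83}. The \emph{signature} of $F$ is the signature $(h;m_1,\dots,m_r)$ of the orbifold $S_g/F$, and we put $d(F)=3h-3+r$. The Riemann--Hurwitz formula reads
\begin{equation}\label{eq:RH}
2g-2=|F|(2h-2)+\sum_{i=1}^r\Bigl(|F|-\frac{|F|}{m_i}\Bigr).
\end{equation}
By Birman--Hilden theory \cite{MH75}, $N_G(F)/F$ is a finite index subgroup of $\mcg(\Sigma_{h,r})$. Hence $Z_G(F)$ is infinite if and only if $d(F)>0$. In that case $Z_G(F)$ is not virtually cyclic, and it contains pseudo-Anosov elements, obtained by lifting pseudo-Anosov elements of $\mcg(\Sigma_{h,r})$. By \cite[Theorem A]{BLM83}, $d(F)$ is the largest rank of a free abelian subgroup of $Z_G(F)$.

We use the following part of Singerman's list of inclusions of Fuchsian groups.

\begin{theorem}[{\cite{Sin72}}]\label{thm:singerman}
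Let $P\lneq F$ be finite subgroups of $G$ with $d(P)=d(F)>0$. Then $P$ is normal in $F$, the quotient $F/P$ is $C_2$ or $C_2\times C_2$, and the signature of $P$ is $(2;-)$, $(1;t)$, $(1;t,t)$ or $(0;t,t,u,u)$, where $t=u$ is allowed.
\end{theorem}

For each of these signatures, \eqref{eq:RH} gives $g\le |P|+1$.

\subsection{Abelian subgroups and their labels}
Let $P<G$ be finite abelian. Away from the branch points, the covering $S_g\to S_g/P$ is classified by an epimorphism $\chi\colon H_1(\Sigma_{h,r})\to P$. The group $Z_G(P)/P$ is the stabilizer of $\chi$ in $\mcg(\Sigma_{h,r})$. The \emph{labels} of $P$ are the values $x_1,\dots,x_r$ of $\chi$ on small positive loops around the punctures. The label $x_i$ has order $m_i$, and $\sum x_i=0$. Any automorphism of $P$ induced by $N_G(P)$ preserves the multiset of labels. Conversely, any multiset of non-zero elements that generate $P$ and have sum zero arises from an action with $h=0$.

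For an element $\varphi$ of order $m\ge2$ we identify $\langle\varphi\rangle$ with $\Z/m$ by $\varphi\mapsto1$. Define the \emph{weight} of a non-zero $x\in\Z/m$ by $w(x)=m-\gcd(x,m)$. Note that $m/2\le w(x)<m$.

\begin{theorem}[{\cite{Nie37}}]\label{thm:nielsen}
Conjugacy classes of elements of order $m\ge2$ in $G$ correspond bijectively to multisets $\{x_1,\dots,x_r\}$ of non-zero elements of $\Z/m$ such that $\sum x_i=0$ and
\[
\sum w(x_i)=2g-2-m(2h-2)
\]
for some integer $h\ge0$, and such that the $x_i$ generate $\Z/m$ if $h=0$.
\end{theorem}

Changing the generator of $\langle\varphi\rangle$ multiplies all labels by a unit. By Wiman's bound $m\le 4g+2$, and by \eqref{eq:RH} we have $h\le g$ and $r\le 2g+2$.

Let $\calP(g)$ be the set of primes satisfying condition (c) of Theorem~\ref{thm:primes}.

\begin{lemma}\label{lem:primes}
\begin{enumerate}[(a)]
\item $G$ has a subgroup $C_2\times C_2$ with $h=0$ and $r=g+3$. In particular $2\in\calP(g)$.
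\item If $p\in\calP(g)$, then $g\ge (p-1)^2$.
\item If $g\ge p^3$, then $p\in\calP(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the three involutions as labels, with multiplicities $(1,1,g+1)$ if $g$ is even and $(0,2,g+1)$ if $g$ is odd.

For (b), a group of order $p^2$ is abelian, so $r\neq1$. Hence $d>0$ means that $h=0$ and $r\ge4$, or $h=1$ and $r\ge2$, or $h\ge2$. In each case \eqref{eq:RH} gives $2g-2\ge 2p^2-4p$.

For (c) we may assume that $p$ is odd. Put $q=(p-1)/2$ and choose $h\in\{1,\dots,q\}$ with $h\equiv g \pmod q$. Then $y=(g-1-(h-1)p^2)/q$ is an integer, and $y\ge(p+1)^2$. So $y=a(p+1)+bp$ with $2\le a\le p+1$ and $b\ge0$. In $\Z/p^2$ take $b$ labels equal to $p$, and $a$ units chosen so that the total sum is zero. The total weight is $2qy=2g-2-p^2(2h-2)$, so Theorem~\ref{thm:nielsen} applies.
\end{proof}

\section{Assembly maps and push-out constructions}\label{sec:assembly}

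For a group $\Gamma$, let $H^\Gamma_*(-)$ be the equivariant homology theory with $H_n^\Gamma(\Gamma/H)=K_n(\Z H)$, and put
\[
\Nil_n(\Gamma)=H_n^\Gamma(E_{\calF_1}\Gamma,E_{\calF_0}\Gamma).
\]
The map $H_n^\Gamma(E_{\calF_0}\Gamma)\to H_n^\Gamma(E_{\calF_1}\Gamma)$ is split injective \cite{Bar03}, and $\Nil_n(\Gamma)$ is a torsion group \cite{Gru08}. So the Farrell--Jones conjecture for $G$ \cite{BB19} gives
\begin{equation}\label{eq:split}
K_n(\Z G)\cong H_n^G(E_{\calF_0}G)\oplus\Nil_n(G).
\end{equation}
There is a cocompact model for $E_{\calF_0}G$ \cite{Mis10}. For finite $F$, the groups $K_t(\Z F)$ are finitely generated for $t\le1$ and zero for $t\le-2$. Hence the first summand in \eqref{eq:split} is finitely generated for $n\le1$.

For a ring $R$ with an automorphism $\alpha$, let $\NK_n(R,\alpha)$ be the kernel of $K_n(R[t;\alpha])\to K_n(R)$; we omit $\alpha$ if it is the identity. This group vanishes if $R$ is regular Noetherian. Let $V$ be an infinite virtually cyclic group with maximal finite normal subgroup $F$. Then $\Nil_n(V)$ is a sum of one or two groups of the form $\NK_n(\Z F,\alpha)$ with $\alpha\in\Aut(F)$ \cite{DKR11,DQR11}. For $V=F\times\Z$ it is $\NK_n(\Z F)^2$.

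\begin{proposition}\label{prop:pushout}
\begin{enumerate}[(a)]
\item Let $C<G$ be infinite cyclic, and suppose that $V=N_G[C]$ is virtually cyclic. Then $\Nil_n(V)$ is a direct summand of $\Nil_n(G)$.
\item Suppose that $\Nil_t(V)_{(p)}=0$ for all $t\le1$ and all virtually cyclic $V<G$. Then $\Nil_n(G)_{(p)}=0$ for $n\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For an infinite cyclic $C$, let $\calF_1[C]$ be the family of subgroups of $N_G[C]$ that are finite or commensurable with $C$. The push-out of \cite[Theorem 2.3]{LW12} and excision give
\[
\Nil_n(G)\cong\bigoplus_{[C]}H_n^{N_G[C]}\bigl(E_{\calF_1[C]}N_G[C],\,E_{\calF_0}N_G[C]\bigr),
\]
where $[C]$ runs over the commensurability classes up to conjugacy. In case (a), the family $\calF_1[C]$ consists of all subgroups of $V$, so the summand is $\Nil_n(V)$.

For (b), take the relative homology of the projection $X\times E_{\calF_0}G\to X$. This is a $G$-homology theory in $X$. Its value on $G/V$ is $\Nil_*(V)$, and its value on $E_{\calF_1}G$ is $\Nil_*(G)$. An $s$-cell with isotropy $V$ contributes $\Nil_{n-s}(V)$ in degree $n$, so the claim follows by induction over the skeleta.
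\end{proof}

The rational $K$-groups are given by the following formula of Lück and Grunewald \cite{Lue02,Gru08}; see also the introduction of \cite{LRRV17}. For a finite cyclic group $C$, let $\Theta_t(C)$ be the quotient of $K_t(\Z C)\otimes\Q$ by the classes induced from proper subgroups.

\begin{theorem}\label{thm:chern}
If $\Gamma$ satisfies the Farrell--Jones conjecture, then
\[
K_n(\Z\Gamma)\otimes\Q\cong\bigoplus_{(C)}\ \bigoplus_{\substack{s+t=n\\ s\ge0,\ t\ge-1}}H_s(Z_\Gamma(C);\Q)\otimes_{\Q[N_\Gamma(C)/Z_\Gamma(C)]}\Theta_t(C),
\]
where $(C)$ runs over the conjugacy classes of finite cyclic subgroups.
\end{theorem}

Put $\theta_t(m)=\dim\Theta_t(C_m)$. For $\Gamma=C_m$ the theorem says that $\rk K_t(\Z C_m)=\sum_{d\mid m}\theta_t(d)$. For $t\ge1$ this rank equals that of the maximal order, so $\theta_t(m)=\rk K_t(\Z[\zeta_m])$, which is known by Dirichlet and Borel. For $m>1$ we have $\theta_0(m)=0$ by Swan's theorem, and Carter's formula \cite{Car80} shows that $\theta_{-1}(m)+1$ is the number of primes of $\Z[\zeta_m]$ dividing $m$. We only need two consequences:
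\begin{equation}\label{eq:theta}
\begin{aligned}
&\theta_t(m)\le m^2 &&\text{for all $t$ and $m$,}\\
&\theta_t(m)>0 &&\text{if $t\ge-1$ is odd and $m>6$ is not a prime power.}
\end{aligned}
\end{equation}

\section{Commensurators and Nil groups}\label{sec:nil}

\subsection{Pseudo-Anosov classes with prescribed commensurator}

\begin{proposition}\label{prop:commensurator}
Let $P<G$ be finite with $d(P)>0$. There are a finite subgroup $F\ge P$ with $d(F)=d(P)$ and a pseudo-Anosov element $f$ such that
\[
N_G[\langle f\rangle]=F\times\langle f\rangle .
\]
Consequently $\NK_n(\Z F)$ is a direct summand of $K_n(\Z G)$ for every $n$.
\end{proposition}

\begin{proof}
The pseudo-Anosov elements are the loxodromic elements for the action of $G$ on the curve complex, and they satisfy the WPD condition \cite{BF02}. The commensurator of such an element is the maximal virtually cyclic subgroup containing it.

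The group $H=Z_G(P)$ contains pseudo-Anosov elements and is not virtually cyclic. For such a subgroup, \cite[Section 5]{AMS16} provides a unique maximal finite subgroup $F$ normalized by $H$, and a loxodromic $f\in H$ whose maximal virtually cyclic overgroup is $F\times\langle f\rangle$. Since $H$ normalizes $P$, we have $P\le F$. Since $H$ normalizes the finite group $F$, the subgroup $Z_G(F)$ has finite index in $H$. So $Z_G(F)$ and $Z_G(P)$ have the same maximal abelian rank, that is, $d(F)=d(P)$. The last assertion follows from \eqref{eq:split} and Proposition~\ref{prop:pushout}(a).
\end{proof}

\subsection{Nil groups of finite groups}
We use the Mayer--Vietoris sequence of a Milnor square. It starts at $K_1$ in general, and at $K_2$ if all maps in the square are surjective \cite[Sections 3 and 6]{Mil71}.

\begin{lemma}\label{lem:vanishing}
Let $V$ be an infinite virtually cyclic group with maximal finite normal subgroup $F$. If $p^2\nmid|F|$, then $\Nil_n(V)_{(p)}=0$ for $n\le1$.
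\end{lemma}

\begin{proof}
Let $\overline V$ be the quotient of $V$ by a normal infinite cyclic subgroup. By hyperelementary induction (see \cite{BL07}), $K_n(\Z V)_{(p)}$ is generated by the images of the groups $K_n(\Z U)_{(p)}$, where $U$ runs over the preimages of the $p$-hyperelementary subgroups of $\overline V$. The map $K_n(\Z V)\to\Nil_n(V)$ is natural and surjective, so the same holds for $\Nil_n$. The maximal finite normal subgroup of $U$ is $F\cap U$, which embeds in $\overline V$. Hence we may assume that $F=C_k\rtimes P$ with $p\nmid k$ and $|P|\le p$.

By the localization theorem \cite{Gru08}, $\NK_n(\Z F,\alpha)_{(p)}\cong\NK_n(\Z_{(p)}F,\alpha)$. Write $\Z_{(p)}C_k=\prod_{d\mid k}\calO_d$ with $\calO_d=\Z_{(p)}[\zeta_d]$. The corresponding idempotents are fixed by $\Aut(F)$. So $\Z_{(p)}F$ is an $\alpha$-invariant product of twisted group rings $R_d=\calO_d\rtimes P$.

If $P$ is trivial or acts faithfully on $\calO_d$, then $R_d$ is Morita equivalent to the Dedekind ring $\calO_d^P$, because $p$ is unramified in $\calO_d$. In this case $\NK_n(R_d,\alpha)=0$.

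Otherwise $R_d=\calO_d[P]$ with $P=\langle x\rangle$ of order $p$. The image of $F$ in $R_d$ is $C_d\times P$, so $\alpha$ preserves $\calO_d$ and $P$. Now $R_d$ is the pull-back of $R_d/(x-1)=\calO_d$ and $R_d/(1+x+\dots+x^{p-1})=\calO_d[\zeta_p]$ over $\calO_d/p$. This square is $\alpha$-invariant, its maps are surjective, and these three rings are regular. The Mayer--Vietoris sequence for the twisted polynomial rings gives $\NK_n(R_d,\alpha)=0$ for $n\le1$.
\end{proof}

\begin{lemma}\label{lem:NK0}
If $F$ is finite and $p^2$ divides $|F|$, then $\NK_0(\Z F)_{(p)}$ is infinite.
\end{lemma}

\begin{proof}
Put $N=|F|$ and let $R$ be the quotient of $\Z F$ by the sum of all group elements. The augmentation $\varepsilon$ makes $\Z F$ the pull-back of $\Z$ and $R$ over $\Z/N$. This gives an exact sequence
\[
K_1(\Z[t])\oplus K_1(R[t])\longrightarrow K_1((\Z/N)[t])\xrightarrow{\ \partial\ }K_0(\Z F[t]).
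\]
Define a homomorphism $\delta\colon K_1((\Z/N)[t])\to(\Z/N)[t]$ by $\delta(X)=\tr(X^{-1}X')$, the logarithmic derivative of $\det X$. We claim that $\delta$ vanishes on $\ker\partial$.

It clearly vanishes on $K_1(\Z[t])$. Let $X$ be invertible over $R[t]$, and lift $\tr(X^{-1}X')$ to $y\in\Z F[t]$. A non-trivial irreducible complex representation $\rho$ of $F$, with character $\psi$, factors through $R$. Then $\psi(y)$ is the logarithmic derivative of $\det\rho(X)$. This determinant is a unit of $\mathbb C[t]$, so $\psi(y)=0$. Therefore $\varepsilon(y)=\sum_\psi\psi(1)\psi(y)$, summed over all irreducible characters. The sum is the value of the regular character on $y$, which is divisible by $N$. This proves the claim.

Since $(N/p)^2\equiv0\pmod N$, the elements $u_i=1+(N/p)t^i$ are units of order $p$, and $\delta(u_i)=i(N/p)t^{i-1}$. So the classes $\partial u_i$ with $p\nmid i$ are linearly independent over $\F_p$. They lie in $\NK_0(\Z F)$.
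\end{proof}

\begin{lemma}\label{lem:NK1}
Let $p$ be odd, let $P$ have order $p^2$, and let $E\le\Aut(P)$ be a $2$-group preserving a subgroup $P_0$ of index $p$. Suppose that $E$ acts on $P/P_0$ trivially, or that $p\ge5$ and $E$ acts on $P/P_0$ through $\{\pm1\}$. Then $\NK_1(\Z P)_{(p)}$ has infinitely many $E$-invariant elements.
\end{lemma}

\begin{proof}
Let $A=\Z P$, let $B$ be the maximal order of $\Q P$, and let $I=p^2B\subset A$. The cokernel of $\NK_2(A/I)\to\NK_1(A,I)$ embeds in $\NK_1(A)$. The map $\NK_1(A,I)\to\NK_1(B,I)$ is onto, since both relative $K_1$-groups are quotients of $GL(I[t])$. As $B$ is regular, $\NK_1(B,I)\cong\NK_2(B/I)$. So
\[
Q=\operatorname{coker}\bigl(\NK_2(A/I)\to\NK_2(B/I)\bigr)
\]
is an $E$-equivariant subquotient of the torsion group $\NK_1(A)$. Since $|E|$ is prime to $p$, it suffices to show that $Q_{(p)}^E$ is infinite.

Let $D=\Omega^1_{B/pB}$ and let $D_0\subset D$ be the image of $\Omega^1_A$. Let $B_1=\Z[\zeta]$, with $\zeta=\zeta_p$, be the factor of $B$ belonging to the faithful characters of $P/P_0$. Let $D_1=\Omega^1_{B_1/pB_1}$ be the corresponding summand of $D$. We can write $B_1/pB_1=\F_p[z]/(z^{p-1})$ with $\zeta=\exp z$, and then $D_1=\F_p[z]/(z^{p-2})\,dz$.

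We claim that $D_0\cap D_1=0$. If $P$ is cyclic, the map $A\to B_1/pB_1$ factors through the other cyclotomic factor $\Z[\zeta_{p^2}]/p$. So the component in $D_1$ of an element of $D_0$ vanishes whenever its component in that factor does. Suppose now that $P=C_p\times C_p$. The cyclotomic factors of $B$ correspond to the $p+1$ lines of $\Hom(P,\F_p)$. The group $\Omega^1_A$ is spanned by the forms $x\,d\log y$ with $x,y\in P$, and $\psi\in\Hom(P,\F_p)$ sends such a form to $\exp(\psi(x)z)\,\psi(y)\,dz$. So for a fixed element of $\Omega^1_A$, the coefficient of $z^i\,dz$ is a homogeneous polynomial in $\psi$ of degree $i+1\le p-2$. If it vanishes on $p$ of the lines, it vanishes on the last one. This proves the claim.

For a commutative ring $R$, the Dennis trace followed by $HH_2(R)\to\Omega^2_R$ is a natural map on $K_2(R)$. It sends a Steinberg symbol $\{u,v\}$ to $\pm2\,d\log u\wedge d\log v$. Taking the coefficient of $dt$ we obtain a homomorphism $\NK_2(B/I)\to D[t]$. By naturality it induces $\lambda\colon Q\to(D/D_0)[t]$.

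Let $b\in B_1\subset B$ be $\zeta-1$ if $E$ acts trivially on $P/P_0$, and $\zeta+\zeta^{-1}-2$ otherwise. Then $b$ is $E$-invariant and nilpotent modulo $I$. Also $db\ne0$ in $D_1$; in the second case this uses $p\ge5$. For $i\ge1$, the Dennis--Stein symbol $\langle bt^{i-1},t\rangle\in\NK_2(B/I)$ is $E$-invariant. After inverting $t$ it becomes $\{1-bt^i,t\}^{\pm1}$, so its image in $D[t]$ is
\[
\pm2\,t^{i-1}(1-bt^i)^{-1}\,db\ \in D_1[t].
\]
These elements have non-zero lowest terms in distinct degrees. By the claim they remain linearly independent in $(D/D_0)[t]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:primes}}
We have $K_0(\Z G)=\Z\oplus\widetilde K_0(\Z G)$, and $\Wh(G)$ is the quotient of $K_1(\Z G)$ by a finite group, because $H_1(G)$ is finite. By \eqref{eq:split}, conditions (a) and (b) therefore say that $\Nil_0(G)_{(p)}$ and $\Nil_1(G)_{(p)}$ are infinite, respectively.

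Suppose that $p\notin\calP(g)$. The maximal finite normal subgroup of an infinite virtually cyclic subgroup of $G$ has infinite centralizer, so its order is not divisible by $p^2$. By Lemma~\ref{lem:vanishing} and Proposition~\ref{prop:pushout}(b), both (a) and (b) fail.

Suppose that $p\in\calP(g)$. Given $P$ of order $p^2$ with $d(P)>0$, let $F\ge P$ be as in Proposition~\ref{prop:commensurator}. Lemma~\ref{lem:NK0} gives (a). For (b) we must choose $P$ so that $\NK_1(\Z F)_{(p)}$ is infinite.

If $p=2$, take the subgroup of Lemma~\ref{lem:primes}(a). It has at least five branch points, so $F=P$ by Theorem~\ref{thm:singerman}. The group $\NK_1(\Z[C_2\times C_2])$ is an infinite elementary abelian $2$-group \cite{Wei09}.

Let $p$ be odd. By Theorem~\ref{thm:singerman}, $P$ is normal in $F$ and $F/P$ is an elementary abelian $2$-group. Let $E$ be the image of $F$ in $\Aut(P)$. Induction from $P$ to $F$ followed by restriction is multiplication by $[F:P]$ on $\NK_1(\Z P)^E$. So it suffices to arrange the hypothesis of Lemma~\ref{lem:NK1}. For $p\ge5$ it holds for any $P$: an elementary abelian $2$-group acts on $C_{p^2}$ through $\{\pm1\}$, and acts diagonalizably on $C_p\times C_p$.

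It remains to treat $p=3$. Here $g\ge4$ by Lemma~\ref{lem:primes}(b). If $g\ge11$, then $F=P$ by the remark after Theorem~\ref{thm:singerman}. If $g=5$, every solution of \eqref{eq:RH} has exactly one branch point of order $9$. This is incompatible with $\sum x_i=0$, so $3\notin\calP(5)$. For $g=6,7,8,9,10$ take $P=\Z/9$ with $h=0$ and with labels
\[
\{1,2,3,3\},\quad\{1,1,1,6\},\quad\{1,1,2,5\},\quad\{1,2,3,6,6\},\quad\{1,1,1,3,3\},
\]
respectively. No unit other than $1$ preserves one of these multisets, so $E$ is trivial. For $g=4$ take $P=C_3\times C_3$ with basis $x,y$, with $h=0$ and labels $\{x,x,y,x-y\}$. Then $E$ fixes $x$ and preserves $\{y,x-y\}$. Hence it preserves $P_0=\langle x+y\rangle$ and acts trivially on $P/P_0$. This completes the proof, since $2\in\calP(g)$ by Lemma~\ref{lem:primes}(a). \qed

\section{Betti numbers of centralizers}\label{sec:betti}

Write $b_s(\Gamma)=\dim H_s(\Gamma;\Q)$. By the transfer, $b_s$ does not decrease on passing to a finite index subgroup.

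\begin{proposition}\label{prop:betti}
For every $k\ge1$ there is a constant $c$ such that
\[
b_s(Z_G(C))\le\exp(c\log^2g)
\]
for all $g\ge2$, all finite cyclic subgroups $C<G$ and all $s\le k$.
\end{proposition}

Fix $k$, and put $h_0=2k+4$ and $\kappa=1-1/(2h_0)$. All surfaces $\Sigma_{h,r}$ below have negative Euler characteristic. For $\chi\in H^1(\Sigma_{h,r};\Z/m)$, let $\Gamma(\chi)$ be the stabilizer of $\chi$ in $\pmcg(\Sigma_{h,r})$. All classes in the orbit of $\chi$ take the same values on the loops around the punctures. So $\Gamma(\chi)$ has index at most $m^{2h}$.

\begin{lemma}\label{lem:smallgenus}
There is $c_1=c_1(k)$ such that $b_s(\Gamma(\chi))\le(c_1m(r+1))^{c_1}$ whenever $h<h_0$ and $s\le k$.
\end{lemma}

\begin{proof}
By the Birman exact sequence, $\pmcg(\Sigma_{h,r})$ is obtained from one of finitely many groups of type $FP_\infty$ by at most $r$ extensions, each with a free kernel of rank at most $2h+r$. An extension has a free resolution whose ranks are those of the tensor product of free resolutions for the kernel and the quotient. So $\pmcg(\Sigma_{h,r})$ has a free resolution whose ranks in degrees at most $k$ are bounded by a polynomial in $r$ depending only on $k$. Restriction to $\Gamma(\chi)$ multiplies these ranks by at most $m^{2h_0}$.
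\end{proof}

The next lemma lowers the genus by a fixed proportion in one step. This is essential, since removing one handle at a time would lead to a bound exponential in $h$.

\begin{lemma}\label{lem:cutting}
There is $c_2=c_2(k)$ such that, for $h\ge h_0$ and $s\le k$,
\[
b_s(\Gamma(\chi))\le c_2\,m^{k+2}\max\prod_i b_{s_i}(\Gamma(\chi_i)).
\]
The maximum is over all collections of at most $k+2$ classes $\chi_i$, on surfaces of genus at most $\kappa h$ with at most $r+k+1$ punctures, and all $s_i\ge0$ with $\sum s_i\le s$.
\end{lemma}

\begin{proof}
Put $e=\lfloor h/h_0\rfloor\ge1$. Let $X$ be the simplicial complex whose vertices are the isotopy classes of compact subsurfaces of $\Sigma_{h,r}$ of genus $e$ with one boundary component, and whose simplices are the collections that can be made disjoint. Putman \cite[Theorem D]{Put23} shows that the analogous complex of parametrized subsurfaces is $(h-2e-1)/(e+1)$-connected. Choosing a parametrization for each vertex shows that $X$ is a retract of that complex. Since $h\ge(2k+4)e$, it follows that $X$ is $k$-connected.

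For an ordered simplex $\sigma$, let $\Gamma(\chi)_\sigma$ be the subgroup fixing each of its vertices. The equivariant homology spectral sequence and the transfer give
\begin{equation}\label{eq:ss}
b_s(\Gamma(\chi))\le\sum_{j=0}^s\sum_\sigma b_{s-j}(\Gamma(\chi)_\sigma),
\end{equation}
where $\sigma$ runs over the $\Gamma(\chi)$-orbits of ordered $j$-simplices.

Cutting along the boundary curves of $\sigma$ produces $j+1$ copies of $\Sigma_{e,1}$ and one copy of $\Sigma_{h-(j+1)e,\,r+j+1}$. All these pieces have positive genus, at most $h-e\le\kappa h$. The stabilizer $M_\sigma$ of $\sigma$ in $\pmcg(\Sigma_{h,r})$ is a central extension of the product of the pure mapping class groups of the pieces. The kernel is the group $\Z^{j+1}$ of Dehn twists about the curves. Since the curves are separating, a class in $H^1(\Sigma_{h,r};\Z/m)$ is determined by its restrictions to the pieces. If $\chi_i$ are the restrictions of $\chi$, we get a central extension
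\[
1\to\Z^{j+1}\to\Gamma(\chi)_\sigma\to\prod_i\Gamma(\chi_i)\to1.
\]
By the Hochschild--Serre spectral sequence and the Künneth formula, each term of \eqref{eq:ss} is at most a constant depending on $k$ times the maximum in the statement.

It remains to count the orbits. By the change of coordinates principle, $\pmcg(\Sigma_{h,r})$ is transitive on ordered $j$-simplices. So the $\Gamma(\chi)$-orbits of such simplices correspond to the $M_\sigma$-orbits in the set $\pmcg(\Sigma_{h,r})\cdot\chi$. The restrictions of these classes to a given piece all take the same values around its punctures. If the piece has genus $h'$, mapping classes supported on a subsurface of genus $h'$ with one boundary component act on the remaining $2h'$ coordinates through $\mathrm{Sp}(2h',\Z)$. Every vector of $(\Z/m)^{2h'}$ is equivalent under this group to one of the form $(x,0,\dots,0)$. So there are at most $m$ orbits for each piece, and at most $m^{j+2}$ in total.
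\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:betti}]
Fix $m$ and $R$, and put $Y=\max\{(c_1m(R+1))^{c_1},\,c_2m^{k+2}\}$. We claim that if $d\ge1$, $\kappa^{d-1}h<h_0$ and $r+(d-1)(k+1)\le R$, then
\[
b_s(\Gamma(\chi))\le Y^{ds}\qquad\text{for }0\le s\le k.
\]
This is clear for $s=0$, and for $h<h_0$ it follows from Lemma~\ref{lem:smallgenus}. Otherwise $d\ge2$, and the surfaces in Lemma~\ref{lem:cutting} satisfy the hypotheses with $d-1$ in place of $d$. By induction on $d$ we get $b_s(\Gamma(\chi))\le Y\cdot Y^{(d-1)s}\le Y^{ds}$.

Now let $C<G$ be cyclic of order $m$, with classifying map $\chi$. Then $\Gamma(\chi)$ has finite index in $Z_G(C)/C$, so $b_s(Z_G(C))\le b_s(\Gamma(\chi))$. As $m$, $h$ and $r$ are $O(g)$, we may take $d=O(\log g)$ and $R=O(g)$. Then $\log Y=O(\log g)$, and the proposition follows.
\end{proof}

\section{The rank of the $K$-groups}\label{sec:rank}

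In this section we estimate the number of summands in Theorem~\ref{thm:chern} from above and from below.

\begin{lemma}\label{lem:upper}
$G$ has at most $4^{\sqrt{2g}+O(g^{1/3})}$ conjugacy classes of elements of finite order.
\end{lemma}

\begin{proof}
Fix $2\le m\le4g+2$ and put $\rho=(2g+2m)/m$. By Theorem~\ref{thm:nielsen} it suffices to bound the number $N_m$ of multisets of non-zero elements of $\Z/m$ of total weight at most $\rho m$. Such a multiset has at most $2\rho$ elements. So if $m>g^{3/4}$, then $\log N_m\le2\rho\log m=O(g^{1/4}\log g)$.

Let $m\le g^{3/4}$, and put $\phi(y)=-\log(1-e^{-y})$. Comparison with the generating function of multisets gives, for every $u>0$,
\[
\log N_m\le u\rho+\sum_{x\ne0}\phi\bigl(u\,w(x)/m\bigr).
\]
Write $w(x)/m=1-\delta_x$, so that $0<\delta_x\le1/2$. The function $\phi$ is convex, and $\phi(u/2)-\phi(u)=\log(1+e^{-u/2})\le\log2$. Hence
\[
\phi(u(1-\delta_x))\le\phi(u)+\delta_x\log4 .
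\]
The sum of all $\delta_x$ is at most the number of divisors of $m$, which is $O(m^{1/3})$. Taking $u=\log(1+m/\rho)$ we obtain
\[
\log N_m\le\rho\log\Bigl(1+\frac m\rho\Bigr)+m\log\Bigl(1+\frac\rho m\Bigr)+O(g^{1/3}).
\]
The first two terms add up to $(\rho+m)H(\rho/(\rho+m))$, where $H(y)=-y\log y-(1-y)\log(1-y)$. By the standard inequality $H(y)\le\sqrt{y(1-y)}\,\log4$ \cite{Lin91}, this is at most $\sqrt{\rho m}\,\log4$. Finally, $\sqrt{\rho m}=\sqrt{2g+2m}=\sqrt{2g}+O(g^{1/4})$.
\end{proof}

\begin{lemma}\label{lem:lower}
For large $g$ there are at least $4^{\sqrt{2g}-O(g^{1/3})}$ conjugacy classes of finite cyclic subgroups $C<G$ such that
\begin{enumerate}[(a)]
\item $|C|>6$ and $|C|$ is not a prime power,
\item $N_G(C)=Z_G(C)$,
\item $b_1(Z_G(C))>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=\lfloor(g/18)^{1/4}\rfloor$ and $m=6\ell^2$, and assume $\ell\ge7$. Then $m\le\sqrt{2g}$ and $m=\sqrt{2g}-O(g^{1/4})$. We construct many multisets in $\Z/m$ with sum zero and total weight $T=2g-2+2m$. Note that $T\ge m^2$.

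First, every integer $D\ge8\ell m$ is a sum of the weights $w(1)=m-1$, $w(2)=m-2$ and $w(\ell)=m-\ell$. Indeed, take $0\le y<m-1$ with $y\equiv-D\pmod{m-1}$, and write $y=q(\ell-1)+q'$ with $q\le7\ell$ and $q'<\ell$. Then $D-q(m-\ell)-q'(m-2)$ is a non-negative multiple of $m-1$.

Fix $6\ell-20$ disjoint sets of $\ell$ residues each, avoiding $0,\pm1,\pm2,\pm\ell$. Build a multiset as follows.
\begin{enumerate}[(i)]
\item From each of the sets choose a multiset of size $\ell$.
\item Add $\ell+3$ copies of $1$.
\item If the sum is now non-zero, add its negative.
\item Add pairs $\{x,-x\}$ with $x\in\{1,2,\ell\}$ until the total weight is exactly $T$.
\end{enumerate}
Step (iv) is possible. After (iii) there are at most $m-18\ell$ labels, so the missing weight is at least $18\ell m$. It is even, because $m$ is even, $w(x)\equiv x\pmod2$, and the labels have sum zero. By Theorem~\ref{thm:nielsen} the result is the multiset of labels of an element of order $m$ with $h=0$. Let $C$ be the subgroup it generates; it satisfies (a).

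Among the units of $\Z/m$, the label $1$ occurs strictly more often than any other. So no unit other than $1$ carries this multiset to a multiset of the same kind. This proves (b), and shows that different multisets give non-conjugate subgroups. The choice in (i) can be recovered from the final multiset once the label added in (iii) is known. So the number of conjugacy classes obtained is at least
\[
\frac1m\binom{2\ell-1}{\ell}^{6\ell-20}\ge\frac1m\Bigl(\frac{4^\ell}{4\ell+2}\Bigr)^{6\ell-20}=4^{\,m-O(\ell\log\ell)} .
\]

For (c), note that $Z_G(C)/C$ is a group of mapping classes of the punctured sphere that preserve the labels, and that it contains $\pmcg(\Sigma_{0,r})$. Choose four distinct labels that occur, and let $B_1,\dots,B_4$ be the sets of punctures carrying them. The product of cross-ratios
\[
\prod_{z_i\in B_i}\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}
\]
is a nowhere vanishing function on Teichmüller space, invariant under $Z_G(C)/C$. Its winding number defines a homomorphism $Z_G(C)/C\to\Z$. On the Dehn twist about a curve enclosing one point of $B_1$ and one point of $B_3$, this homomorphism takes the value $\pm|B_2||B_4|\ne0$.
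\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Apply Theorem~\ref{thm:chern} to $G$. Each conjugacy class $(C)$ contributes $n+2$ summands, with $s\le n+1$. By Proposition~\ref{prop:betti} and \eqref{eq:theta}, each summand has dimension at most $\exp(O(\log^2g))$. Together with Lemma~\ref{lem:upper} this gives the upper bound.

For the lower bound let $C$ be as in Lemma~\ref{lem:lower}. By (b), the tensor products in Theorem~\ref{thm:chern} are taken over $\Q$. If $n$ is odd, the summand with $(s,t)=(0,n)$ is non-zero by (a) and \eqref{eq:theta}. If $n$ is even, the summand with $(s,t)=(1,n-1)$ is non-zero by (a), (c) and \eqref{eq:theta}. So each of these conjugacy classes contributes at least one to the rank.

Finally, $\rk\widetilde K_0(\Z G)=\rk K_0(\Z G)-1$ and $\rk\Wh(G)=\rk K_1(\Z G)$.
\end{proof}

\end{document}
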